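# Regular twists of locally compact groups with unbounded antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum groups obtained by twisting the coproduct of a group von Neumann algebra by a unitary 2-cocycle. Such a twist is regular whenever its antipode is bounded. We prove that the converse is false, even for continuous cocycles on unimodular groups. The counterexamples come from non-unimodular groups having a twisted group C\*-algebra isomorphic to the compact operators. For the twists defined by simply transitive affine actions on a locally compact abelian group $B$, we determine what remains of the classical theorem that completeness implies unimodularity. The modular function is always locally constant, it is trivial if $B$ is compactly generated, and its range can contain any countable set of positive numbers.

**Contents**

Introduction
1. Preliminary notations
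2. Locally compact quantum groups and their twists
3. Locally compact braces
4. The twist associated with a brace
5. Range of the modular character
6. Regularity without boundedness of the antipode

## Introduction

Baaj and Skandalis [BS] singled out regularity as the condition under which a multiplicative unitary has a satisfactory duality theory for C\*-crossed products. A locally compact quantum group [KV] whose antipode is bounded, that is, whose scaling group is trivial, is regular. The converse fails already for $SU_q(2)$.

De Commer [DC] proved that twisting the coproduct of a locally compact quantum group by a unitary 2-cocycle yields another locally compact quantum group. Neshveyev and Tuset [NT] developed the corresponding deformation of C\*-algebras. Their main results need a regularity assumption on the cocycle, about which they raised several questions. For a regular quantum group, this assumption amounts to the regularity of the twist, by the work of Baaj and Crespo [BC]. When it holds, the two dual quantum groups have equivalent categories of actions and equivalent Kasparov categories.

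One would therefore like to know which twists of an ordinary locally compact group $G$ are regular. The known cases all point to the same answer.

* If $G$ is compact, every twist has bounded antipode, as a consequence of the theorem of Høegh-Krohn, Landstad and Størmer [HLS].
* The twists along abelian subgroups studied by Fima and Vainerman [FV] can change the Haar weight, but they keep the antipode bounded.
* Bieliavsky, Gayral, Neshveyev and Tuset [BGNT1, BGNT2] associated twists with essentially bijective 1-cocycles, extending a construction of Etingof and Gelaki [EG]. For the $ax+b$ group (see also [St]) the antipode becomes unbounded, and regularity is lost as well [BSV].
* At the classical level, regularity corresponds to completeness. The affine structure of a connected symplectic Lie group is complete exactly when the group is unimodular [LM]. This rests on a theorem about simply transitive affine actions on $\mathbb R^n$ [He, GH].

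This leads to the following question, to which we know of no earlier answer.

> *Does every regular twist of a locally compact group have bounded antipode?*

We answer it in the negative (Theorem 6.1). The cocycle can be taken continuous, and the group can be taken totally disconnected and metabelian, or else unimodular. We also show that Stone–von Neumann uniqueness does not force unimodularity: there is a non-unimodular group $G$ with a continuous scalar 2-cocycle $\omega$ such that $C^*(G,\omega)$ is the algebra of compact operators (Theorem 6.2).

For the $ax+b$ group over a local field $F$, the twist comes from the law $x\circ y=x+y+xy$ on $F$. The antipode is unbounded because $|1+x|$ is not constant, and regularity fails because $1+x$ vanishes somewhere. We separate these two effects. We let $x$ run over a countable subring of $F$ which avoids $-1$ and which carries the discrete topology. We then adjoin a copy of $F$ of square zero, on which $1+x$ still rescales Haar measure.

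Some disconnectedness of this kind is necessary. For any simply transitive affine action on a second countable locally compact abelian group $B$, we prove that the relevant modular function has open kernel, and that it is trivial when $B$ is compactly generated (Theorem 5.1, Corollary 5.2). These positive results concern only the twists of this affine type. The related question whether regularity forces the scaling *constant* to be $1$ (cf. [RY] for bornological quantum groups) is not settled here.

The plan is the following.

* *Chapter 1.* We fix the notations.
* *Chapter 2.* We recall what we need about quantum groups, and give a test for regularity and a test for unboundedness of the antipode.
* *Chapter 3.* We describe simply transitive affine actions as braces, introduce their modular character and construct the examples.
* *Chapter 4.* We recall the twist of [EG, BGNT2]. We prove that it is regular, and that its antipode is unbounded whenever the modular character is non-trivial.
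* *Chapter 5.* We study the possible ranges of the modular character.
* *Chapter 6.* We deduce the main theorems.

## 1. Preliminary notations

* All locally compact groups are second countable. The modular function of a group $Q$ with left Haar measure $\mu$ is defined by $\mu(Eq)=\Delta_Q(q)\mu(E)$. For a Lie group, $\Delta_Q(q)=|\det \mathrm{Ad}_q|^{-1}$.
* We write $[\,\cdot\,]$ for the norm closed linear span, $\mathcal K$ for the compact operators on the Hilbert space at hand, and $\Sigma$ for the flip. We use leg numbering.
* Inner products are linear in the second variable, and $\omega_{a,b}(T):=\langle a,Tb\rangle$.
* For a unitary $X$ on $\mathcal H\otimes\mathcal H$, put $\mathcal C(X):=[(\mathrm{id}\otimes\omega_{a,b})(\Sigma X)\,;\,a,b\in\mathcal H]$. Testing on rank-one operators gives
$$[(\mathcal K\otimes1)X(1\otimes\mathcal K)]=\Sigma(\mathcal C(X)\otimes\mathcal K).$$
Thus $\mathcal C(X)=\mathcal K$ if and only if $[(\mathcal K\otimes1)X(1\otimes\mathcal K)]=\mathcal K\otimes\mathcal K$.

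## 2. Locally compact quantum groups and their twists

**2.1.** Let $(M,\Delta)$ be a locally compact quantum group [KV], with $M$ in standard form on $\mathcal H$. We use the following facts.

1. The right regular representation is a unitary $V\in B(\mathcal H)\otimes M$ such that $(\mathrm{id}\otimes\Delta)(V)=V_{12}V_{13}$. The quantum group is called *regular* if $\mathcal C(V)=\mathcal K$.
2. The antipode is $S=R\tau_{-i/2}$, where $R$ is a normal \*-antiautomorphism of $M$ and $\tau$ is the scaling group. We say that the antipode is *bounded* if $\tau$ is trivial, so that $S=R$.
3. (cf. [Wo]) Let $U\in M\otimes B(\mathcal H_0)$ be a unitary corepresentation, *i.e.* $(\Delta\otimes\mathrm{id})(U)=U_{13}U_{23}$. For all $\omega\in B(\mathcal H_0)_*$, the element $(\mathrm{id}\otimes\omega)(U)$ lies in the domain of $S$, and $S((\mathrm{id}\otimes\omega)(U))=(\mathrm{id}\otimes\omega)(U^*)$.

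**2.2 Definition.** — A *2-cocycle* is a unitary $\Omega\in M\otimes M$ such that
$$\Omega_{12}(\Delta\otimes\mathrm{id})(\Omega)=\Omega_{23}(\mathrm{id}\otimes\Delta)(\Omega).$$
We put $\Delta_\Omega:=\Omega\Delta(\cdot)\Omega^*$.

**2.3 Theorem.** — (cf. [DC]) *For every 2-cocycle $\Omega$, the pair $(M,\Delta_\Omega)$ is a locally compact quantum group.*

We apply this to the von Neumann algebra $M=W^*(G)$ generated by the left regular representation $l$ of a locally compact group $G$, with $\Delta(l_g)=l_g\otimes l_g$. It is in standard form on $L^2(G)$. We then call $(W^*(G),\Delta_\Omega)$ a *twist of $G$*. The cocycle is *continuous* if it is a multiplier of $C^*_r(G)\otimes C^*_r(G)$.

The next lemma allows us to prove regularity without computing the Haar weights. The argument is of the kind used in §3 of [BS].

**2.4 Lemma.** — *Let $(M,\Delta)$ be as in 2.1. Suppose that there is a unitary $X$ on $\mathcal H\otimes\mathcal H$ such that $\mathcal C(X)=\mathcal K$ and $X(m\otimes1)X^*=\Delta(m)$ for all $m\in M$. Then $(M,\Delta)$ is regular.*

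*Proof.* We have $X_{23}V_{12}X_{23}^*=V_{12}V_{13}$, so $V_{13}=V_{12}^*X_{23}V_{12}X_{23}^*$. Since $\mathcal K\otimes\mathcal K$ absorbs unitaries,
$$\begin{aligned}
[(\mathcal K\otimes\mathcal K\otimes1)V_{13}(1\otimes\mathcal K\otimes\mathcal K)]
&=[(\mathcal K\otimes\mathcal K\otimes1)X_{23}V_{12}(1\otimes\mathcal K\otimes\mathcal K)]\\
&=[(\mathcal K\otimes(\mathcal K\otimes1)X(1\otimes\mathcal K))\,V_{12}(1\otimes\mathcal K\otimes1)]\\
&=\mathcal K\otimes\mathcal K\otimes\mathcal K .
\end{aligned}$$
Slicing the middle leg gives $[(\mathcal K\otimes1)V(1\otimes\mathcal K)]=\mathcal K\otimes\mathcal K$. ∎

**2.5 Lemma.** — *Let $U\in M\otimes B(L^2(Y))$ be a unitary corepresentation. If the antipode is bounded, there is a unitary $\widetilde U\in M\otimes B(L^2(Y))$ such that*
$$(\mathrm{id}\otimes\omega_{a,b})(\widetilde U)=(\mathrm{id}\otimes\omega_{\bar b,\bar a})(U),\qquad a,b\in L^2(Y).\tag{2.1}$$

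*Proof.* Let $\top$ be the transposition of $B(L^2(Y))$ defined by complex conjugation. It satisfies $\omega_{a,b}\circ\top=\omega_{\bar b,\bar a}$. Since $R\otimes\top$ is a \*-antiautomorphism, $\widetilde U:=(R\otimes\top)(U^*)$ is unitary. By 2.1 and $R^2=\mathrm{id}$, we have $R((\mathrm{id}\otimes\omega)(U^*))=(\mathrm{id}\otimes\omega)(U)$ for all $\omega$. This gives (2.1). ∎

## 3. Locally compact braces

Braces were introduced by Rump [Ru]. They encode simply transitive affine actions on abelian groups or, equivalently, bijective 1-cocycles.

**3.1 Definition.** — A *locally compact brace* is a second countable locally compact space $B$ with two topological group laws $+$ and $\circ$, the first one abelian, such that
$$x\circ(y+z)=x\circ y-x+x\circ z,\qquad x,y,z\in B.$$

**3.2 Notations.** — The two laws have the same neutral element $0$. We denote the group $(B,\circ)$ by $Q$, and the inverse of $x$ in $Q$ by $x^{-}$. The maps $\lambda_x:y\mapsto x\circ y-x$ define a continuous action of $Q$ by automorphisms of $(B,+)$, and
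$$x\circ y=x+\lambda_xy,\qquad x^{-}\circ y=\lambda_x^{-1}(y-x).\tag{3.1}$$
Let $dx$ be a Haar measure on $(B,+)$, and let $|q|$ be the factor by which $\lambda_q$ multiplies the measure of sets. Then $d\mu(q):=|q|^{-1}dq$ is a left Haar measure on $Q$. The *modular character* of $B$ is the continuous homomorphism
$$\chi:Q\to\mathbb R_+^*,\qquad \chi(q):=|q|\,\Delta_Q(q).$$

**3.3 Lemma.** — *With respect to $dy$, the map $y\mapsto y\circ x$ has Jacobian $\chi(x)$, and the map $y\mapsto y^-$ has Jacobian $|y|^{-1}\chi(y)^{-1}$.*

*Proof.* Let $E$ be a Borel set. Since $dy=|y|\,d\mu(y)$, the measure of $E\circ x$ is $\Delta_Q(x)\int_E|y\circ x|\,d\mu(y)=\chi(x)\int_Edy$. The measure of $E^-$ is $\int_E|y|^{-1}\Delta_Q(y)^{-1}d\mu(y)=\int_E|y|^{-1}\chi(y)^{-1}dy$. ∎

**3.4 Lemma.** — *If $\chi(\lambda_yx)=\chi(x)$ for all $x,y\in B$, then $\chi=1$.*

*Proof.* Since $x+y=x\circ\lambda_x^{-1}y$, the hypothesis gives $\chi(x+y)=\chi(x)\chi(y)$. Fix $x$ and a compact neighbourhood $C$ of $0$. The set $C':=C\cup\{\pm\lambda_yx\,;\,y\in C\}$ is compact. For $n\in\mathbb Z$, the set
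$$C\circ(nx)=\{y+n\lambda_yx\,;\,y\in C\}$$
is contained in the sum of $|n|+1$ copies of $C'$. Locally compact abelian groups have polynomial growth, so the measure of this set is bounded by a polynomial in $|n|$. By 3.3, this measure equals $\chi(x)^n\int_Cdy$. Hence $\chi(x)=1$. ∎

We now construct braces with $\chi\neq1$. They are commutative radical rings with Jacobson's circle operation.

**3.5 Proposition.** — *Let $F$ be a local field, with module $|\cdot|_F$. Let $A$ be a countable non-unital subring of $F$ such that $1+A$ is a subgroup of $F^\times$. Give $A$ the discrete topology. Then $B:=A\times F$, with componentwise addition and*
$$(a,s)\circ(b,t):=\big(a+b+ab,\ (1+b)s+(1+a)t\big),$$
*is a locally compact brace. The group $Q$ is abelian, and $\chi(a,s)=|1+a|_F$.*

*Proof.* The product $(a,s)(b,t):=(ab,at+bs)$ makes $B$ a commutative topological ring, and $x\circ y=x+y+xy$. Hence $\circ$ is associative, commutative and continuous, and satisfies the identity of 3.1. The inverse
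$$(a,s)^-=\big((1+a)^{-1}-1,\ -(1+a)^{-2}s\big)$$
belongs to $B$ and depends continuously on $(a,s)$. Finally,
$$\lambda_{(a,s)}(b,t)=\big((1+a)b,\ (1+a)t+bs\big).$$
This map permutes the sets $\{b\}\times F$ and multiplies Haar measure on each of them by $|1+a|_F$. As $\Delta_Q=1$, the formula for $\chi$ follows. ∎

**3.6 Examples.** — The hypothesis of 3.5 holds whenever $A$ is the maximal ideal of a countable local subring of $F$.

1. Take $F=\mathbb R$ and $A=2\mathbb Z_{(2)}$, the rationals with even numerator and odd denominator. Then $\chi(2,0)=3$.
2. Take $F=\mathbb F_p((t))$, and let $A$ consist of the rational functions in $t$ which are regular and vanish at $t=1$. Then $\chi(t-1,0)=1/p$. Both $B$ and its Pontryagin dual are totally disconnected.

## 4. The twist associated with a brace

We fix a locally compact brace $B$. Up to conventions, the cocycle and the projective representation considered below are those of [BGNT2], and of [EG] when $B$ is finite. The twist is identified in [BGNT2] with a bicrossed product, and regularity of bicrossed products is characterized in [BSV]. We give direct proofs of the properties that we need.

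### The group and the cocycle

**4.1 Notations.** — Let $\widehat B$ be the Pontryagin dual of $(B,+)$. The group $Q$ acts on it by $\langle q\xi,x\rangle:=\langle\xi,\lambda_q^{-1}x\rangle$. Put
$$G:=\widehat B\rtimes Q,\qquad(\xi,q)(\xi',q')=(\xi+q\xi',\,q\circ q').$$
The measure $|q|\,d\xi\,d\mu(q)$ is a left Haar measure on $G$, and
$$\Delta_G(\xi,q)=\chi(q).\tag{4.1}$$
We identify $L^2(G)$ with $\mathcal H:=L^2(B\times Q,\,dx\,d\mu)$ by sending $f$ to the function $(x,q)\mapsto|q|^{1/2}\int\langle\xi,x\rangle f(\xi,q)\,d\xi$. Then $M:=W^*(G)$ is generated by the operators
$$(\pi(f)\zeta)(x,q)=f(x)\zeta(x,q),\qquad(u_g\zeta)(x,q)=|g|^{-1/2}\zeta(\lambda_g^{-1}x,\,g^-\circ q),$$
for $f\in L^\infty(B)$ and $g\in Q$.

In tensor powers of $\mathcal H$, we write $x_i$ for the $B$-coordinate of the $i$-th leg, and we use it as a variable in operator-valued functions. With this convention,
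$$u_g\pi(f)u_g^*=\pi(f\circ\lambda_g^{-1}),\qquad\Delta(\pi(f))=f(x_1+x_2),\qquad\Delta(u_g)=u_g\otimes u_g.\tag{4.2}$$
Let $V$ be the unitary of $L^2(G\times G)$ given by $(Vf)(g,h)=f(g,g^{-1}h)$. It satisfies $V(m\otimes1)V^*=\Delta(m)$ for $m\in M$. On $\mathcal H\otimes\mathcal H$, it reads
$$(V\zeta)(x,q;y,r)=|q|^{-1/2}\zeta(x+y,q;\ \lambda_q^{-1}y,\ q^-\circ r).$$

**4.2 Proposition.** — *The unitary $\Omega:=(u_{x_1}^*)_2$, given explicitly by*
$$(\Omega\zeta)(x,q;y,r)=|x|^{1/2}\zeta(x,q;\ \lambda_xy,\ x\circ r),$$
*is a continuous 2-cocycle. For $f\in L^\infty(B)$ and $g\in Q$, we have*
$$\Delta_\Omega(\pi(f))=f(x_1\circ x_2),\qquad\Delta_\Omega(u_g^*)=(u_g^*\otimes1)\,\big(u^*_{\lambda_{x_1}^{-1}g}\big)_2.\tag{4.3}$$

*Proof.* The continuous map $x\mapsto x^-$ from $B$ to $Q$ defines a unitary multiplier of $C_0(B)\otimes C^*(Q)$. The algebras $C_0(B)=C^*(\widehat B)$ and $C^*(Q)$ map non-degenerately to the multipliers of $C^*_r(G)$, and $\Omega$ is the image of this unitary. So $\Omega$ is continuous.

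By (4.2), conjugation by $\Omega$ transforms a function $F(x_1,x_2)$ into $F(x_1,\lambda_{x_1}x_2)$. This gives the first formula of (4.3). It also gives
$$\Omega_{12}(\Delta\otimes\mathrm{id})(\Omega)=\Omega_{12}(u^*_{x_1+x_2})_3=(u^*_{x_1\circ x_2})_3\,\Omega_{12}=\Omega_{23}\Omega_{13}\Omega_{12}=\Omega_{23}(\mathrm{id}\otimes\Delta)(\Omega).$$
Finally, we have
$$\Omega(u_g^*\otimes u_g^*)\Omega^*=(u_g^*\otimes1)\big(u^*_{\lambda_g^{-1}x_1}u_g^*u_{x_1}\big)_2,$$
and $x^-\circ g\circ\lambda_g^{-1}x=x^-\circ(g+x)=\lambda_x^{-1}g$ by (3.1). ∎

### Regularity

**4.3 Proposition.** — *The unitary $X:=\Omega V$ satisfies $\mathcal C(X)=\mathcal K$. The quantum group $(M,\Delta_\Omega)$ is regular.*

*Proof.* We have
$$(X\zeta)(x,q;y,r)=|x|^{1/2}|q|^{-1/2}\,\zeta\big(x\circ y,\,q;\ \lambda_{q^-\circ x}\,y,\ q^-\circ x\circ r\big).$$
Let $a,b\in C_c(B\times Q)$ and $T_{a,b}:=(\mathrm{id}\otimes\omega_{\bar a,b})(\Sigma X)$. Then
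$$(T_{a,b}\zeta)(y,r)=\int a(x,q)\,\big(X(\zeta\otimes b)\big)(x,q;y,r)\,dx\,d\mu(q).$$
Substitute $z=x\circ y$, so that $dz=\chi(y)\,dx$ by 3.3. We find that $T_{a,b}$ is the integral operator with kernel $\kappa\cdot((a\otimes b)\circ\Theta)$, where, with $x:=z\circ y^-$,
$$\kappa(y,r;z,q):=\chi(y)^{-1}|x|^{1/2}|q|^{-1/2},\qquad
\Theta(y,r;z,q):=\big(x,q;\ \lambda_{q^-\circ x}\,y,\ q^-\circ x\circ r\big).$$
The function $\kappa$ is continuous and positive. The map $\Theta$ is a homeomorphism of $(B\times Q)^2$: from its value one recovers $x$ and $q$, then $y$ and $r$, and then $z=x\circ y$, all continuously.

Hence the kernels are continuous and compactly supported. Their span is dense in $C_c((B\times Q)^2)$ for the inductive limit topology, and so in $L^2$. The operators $T_{a,b}$ therefore span a dense subspace of the Hilbert–Schmidt operators, and $\mathcal C(X)=\mathcal K$.

Since $X(m\otimes1)X^*=\Delta_\Omega(m)$ for $m\in M$, the last assertion follows from 2.3 and 2.4. ∎

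### The antipode

Let $\mathcal H_0:=L^2(B)$, with coordinate $y$. Let $w$ be the unitary representation of $Q$ on $\mathcal H_0$ given by $(w_xa)(y)=|x|^{-1/2}a(\lambda_x^{-1}y)$. Consider the following unitaries of $M\otimes B(\mathcal H_0)$:
$$Y:=(u_y^*)_1,\qquad Z:=(w_{x_1})_2,\qquad U:=YZ .$$

**4.4 Lemma.** — *$U$ is a corepresentation of $(M,\Delta_\Omega)$. Writing $x':=\lambda_yx$ and $y':=\lambda_{x'}^{-1}y$, we have*
$$(U\zeta)(x,q;y)=|y|^{1/2}|x'|^{-1/2}\,\zeta(x',\,y\circ q;\ y'),\qquad x'\circ y'=y\circ x.\tag{4.4}$$

*Proof.* By (4.3),
$$(\Delta_\Omega\otimes\mathrm{id})(Z)=Z_{13}Z_{23},\qquad
(\Delta_\Omega\otimes\mathrm{id})(Y)=Y_{13}\big(u^*_{\lambda_{x_1}^{-1}y}\big)_2=Y_{13}Z_{13}Y_{23}Z_{13}^* .$$
Multiplying, we get $(\Delta_\Omega\otimes\mathrm{id})(U)=U_{13}U_{23}$. The formula for $U$ is the composition of those for $Y$ and $Z$. Finally, $x'\circ y'=x'+y=y\circ x$. ∎

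**4.5 Proposition.** — *If there is a unitary $\widetilde U$ on $\mathcal H\otimes\mathcal H_0$ satisfying (2.1), then $\chi=1$. In particular, if $\chi\neq1$, the antipode of $(M,\Delta_\Omega)$ is unbounded.*

*Proof.* By (4.4) and (3.1),
$$(y')^-=x^-\circ y^-\circ\lambda_yx=x^-\circ(y^-+x)=\lambda_x^{-1}(y^-).$$
So for fixed $x$, the map $y\mapsto y'$ is the composition of the inversion, of $\lambda_x^{-1}$ and of the inversion again. It is a homeomorphism, and by 3.3 its Jacobian is
$$D=\frac{|y'|\,\chi(y')}{|y|\,\chi(y)\,|x|}=\frac{\chi(x)}{|x'|\,\chi(x')}.\tag{4.5}$$
The second equality holds because $|\cdot|$ and $\chi$ are characters of $Q$ and $x'\circ y'=y\circ x$.

Let $\zeta_1,\zeta_2\in C_c(B\times Q)$ and $a,b\in C_c(B)$. By (2.1) and (4.4),
$$\langle\zeta_1\otimes a,\widetilde U(\zeta_2\otimes b)\rangle=\int\overline{\zeta_1(x,q)\,a(y')}\;|y|^{1/2}|x'|^{-1/2}\,\zeta_2(x',y\circ q)\,b(y)\;dx\,d\mu(q)\,dy .$$
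Passing to the variables $(x,q,y')$, we obtain
$$\big(\widetilde U(\zeta_2\otimes b)\big)(x,q;y')=D^{-1}|y|^{1/2}|x'|^{-1/2}\,\zeta_2(x',y\circ q)\,b(y).$$
We compute the norm of this function using $dy'=D\,dy$, then $dx'=|y|\,dx$ for fixed $y$, and the left invariance of $\mu$. By (4.5), the result is
$$\|\widetilde U(\zeta_2\otimes b)\|^2=\int\frac{\chi(x')}{\chi(\lambda_y^{-1}x')}\,|\zeta_2(x',q)|^2\,|b(y)|^2\;dx'\,d\mu(q)\,dy .$$
The left-hand side equals $\|\zeta_2\|^2\|b\|^2$ for all $\zeta_2$ and $b$. The continuous function $\chi(x')/\chi(\lambda_y^{-1}x')$ is therefore identically $1$, and $\chi=1$ by 3.4. The last assertion follows from 2.5 and 4.4. ∎

### Passing to a larger group

**4.6 Proposition.** — *Let $G'$ be a locally compact group containing $G$ as a closed subgroup, and view $\Omega$ as a 2-cocycle for $W^*(G')\supset W^*(G)$. Then $\Omega$ is continuous and the twist of $G'$ is regular. If $\chi\neq1$, its antipode is unbounded.*

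*Proof.* Continuity is proved as in 4.2. Choose a Borel section $s:G\backslash G'\to G'$. The bijection $(g,t)\mapsto g\,s(t)$ identifies $L^2(G')$ with $\mathcal H\otimes\mathcal H'$, where $\mathcal H'=L^2(G\backslash G')$ for a suitable $\sigma$-finite measure. The regular representation $l'$ of $G'$ then satisfies $l'_g=l_g\otimes1$ for $g\in G$.

Label the legs of $L^2(G')\otimes L^2(G')$ by $1,1',2,2'$. The analogue $V'$ of $V$ for $G'$ factors as $V'=V_{12}T_{1'22'}$, where $T$ is the unitary of $\mathcal H'\otimes L^2(G')$ given by the field $t\mapsto l'_{s(t)}$. For $a\in\mathcal H'$ and $b\in L^2(G')$, the operator
$$\mathcal H'\to L^2(G'),\qquad\zeta\mapsto\int a(t)\zeta(t)\,l'_{s(t)}b\,dt,$$
is Hilbert–Schmidt with kernel $T(a\otimes b)$. These kernels are total, so $[(\mathcal K\otimes1)T(1\otimes\mathcal K)]=\mathcal K\otimes\mathcal K$. Together with 4.3, this gives
$$[\mathcal K_1\mathcal K_{1'}\,\Omega V'\,\mathcal K_2\mathcal K_{2'}]=[\mathcal K_1X_{12}\,\mathcal K_{1'}T_{1'22'}\mathcal K_2\mathcal K_{2'}]=[\mathcal K_1X_{12}\mathcal K_2]\,\mathcal K_{1'}\mathcal K_{2'}=\mathcal K.$$
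The twist of $G'$ is regular by 2.4.

Suppose that its antipode is bounded. Then 2.5 provides a unitary $\widetilde U\in W^*(G')\otimes B(\mathcal H_0)$ satisfying (2.1). Its slices lie in $W^*(G)$, so $\widetilde U\in W^*(G)\otimes B(\mathcal H_0)$. Hence $\chi=1$ by 4.5. ∎

## 5. Range of the modular character

For $B=\mathbb R^n$, the next theorem is the classical result of [He, GH]. The second step of the proof is the standard fixed point argument for that case. The third step, which handles the group of components, is arithmetic.

**5.1 Theorem.** — *Let $B$ be a locally compact brace whose additive group is compactly generated. Then $\chi=1$. This applies in particular when $G$ is a Lie group, with any number of components.*

*Proof.* If $G$ is a Lie group, so is $\widehat B$, and then $B$ is compactly generated. It remains to prove the first assertion.

The group $(B,+)$ has a largest compact subgroup $C$, and $E:=B/C\simeq\mathbb R^a\times\mathbb Z^b\subset\mathbb R^n$, where $n=a+b$. The action $x\mapsto q\circ x$ of $Q$ descends to a transitive action on $E$ by affine maps of $\mathbb R^n$. The stabilizer of $0$ is the compact set $C$, so all stabilizers and the kernel are compact.

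The quotient $N$ of $Q$ by the kernel injects continuously in $\mathrm{Aff}(\mathbb R^n)\subset GL_{n+1}(\mathbb R)$. It is therefore a Lie group, with Lie algebra $\mathfrak n\subset\mathfrak{gl}_{n+1}(\mathbb R)$. Let $\ell_q$ be the restriction to $\mathbb R^a$ of the linear part of $q$. Compact and discrete groups do not contribute to moduli, so $\chi$ factors through $N$ and
$$\chi(q)=|\det\ell_q|\;|\det\mathrm{Ad}_q|^{-1}.$$

*Step 1. There is a polynomial $p$ on $\mathbb R^n$, with no zero on $E$, such that $p(qx)=\chi(q)^2p(x)$ for all $q\in N$ and $x\in E$.*

For $x\in E$, let $e_x:\mathfrak n\to\mathbb R^a$ be the derivative of the orbit map at the identity. It depends affinely on $x$. It is surjective, and its kernel $\mathfrak k_x$ is the Lie algebra of the stabilizer of $x$. Fix volume forms $v_{\mathfrak n}$ on $\mathfrak n$ and $v$ on $\mathbb R^a$, and put $d:=\dim\mathfrak n-a$. Define $k(x)\in\bigwedge^d\mathfrak n$ by
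$$v_{\mathfrak n}(k(x)\wedge z)=v\big((\textstyle\bigwedge^ae_x)(z)\big),\qquad z\in\bigwedge^a\mathfrak n .$$
Then $k(x)$ is polynomial in $x$ and is a generator of $\bigwedge^d\mathfrak k_x$. From $e_{qx}\circ\mathrm{Ad}_q=\ell_q\circ e_x$, we get
$$k(qx)=\det\ell_q\,(\det\mathrm{Ad}_q)^{-1}\,\mathrm{Ad}_q\,k(x).$$
The trace form of $\mathfrak{gl}_{n+1}(\mathbb R)$ is $\mathrm{Ad}$-invariant. It is definite on $\mathfrak k_x$, because stabilizers are compact. Let $(\cdot,\cdot)$ be the form that it induces on $\bigwedge^d\mathfrak n$. Then $p(x):=(k(x),k(x))$ has the required properties. We rescale $p$ so that $p(0)=1$.

*Step 2. The polynomial $p$ is constant on each component of $E$.*

Let $g$ belong to the identity component $N^0$. It acts on $\mathbb R^a\times\{0\}$ by an affine map, whose Jordan decomposition in $\mathrm{Aff}(\mathbb R^a)$ we write as $g_sg_u$. The action of $\mathrm{Aff}(\mathbb R^a)$ on polynomials of bounded degree is algebraic. So the restriction of $p$, which is an eigenvector of $g$, is an eigenvector of $g_s$ with the same eigenvalue.

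A semisimple affine map has a fixed point $x\in\mathbb R^a$. Thus $p(x)=\chi(g)^2p(x)$ with $p(x)\ne0$, and $\chi(g)=1$. The orbits of $N^0$ are open, so they are the components of $E$. The claim follows.

*Step 3. The polynomial $P(m):=p(0,m)$ on $\mathbb Z^b$ is constant.*

The group $N$ acts transitively on $E/\mathbb R^a=\mathbb Z^b$ by affine bijections with integer coefficients. By Step 2, $P(qm)=\chi(q)^2P(m)$. The polynomials with integer coefficients and of degree at most $\deg P$ form an $N$-invariant lattice $\mathcal L$, and $P\in\mathcal L\otimes\mathbb R$ is a common eigenvector for $N$.

The subring $\mathcal O\subset\mathbb R$ spanned over $\mathbb Z$ by the numbers $\chi(q)^2$ is thus a quotient of a subring of $\mathrm{End}(\mathcal L)$. Hence $\mathcal O$ is an order in a number field $K$, and each $\chi(q)^2$ is a unit of $\mathcal O$. By transitivity, all the values of $P$ on $\mathbb Z^b$ are units of $\mathcal O$. By interpolation, $P$ has its coefficients in $K$.

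The polynomial $\prod_\sigma\sigma(P)$, where $\sigma$ runs over the complex embeddings of $K$, then takes only the values $\pm1$ on $\mathbb Z^b$. Its square is identically $1$, so $P$ has degree $0$. Therefore $\chi=1$. ∎

**5.2 Corollary.** — *For every locally compact brace, the kernel of $\chi$ is open. In particular, $\chi(Q)$ is countable.*

*Proof.* The component $B^0$ of $0$ is a subgroup for both laws. It is a connected brace, so its modular character is trivial by 5.1.

An element $q\in B^0$ acts trivially on the totally disconnected group $B/B^0$. Hence $|q|$ is the same whether it is computed in $B$ or in $B^0$. The same is true of $\Delta_Q(q)$, because $B^0$ is a closed normal subgroup of $Q$. So $\chi$ factors through the totally disconnected group $Q/B^0$. This group has a compact open subgroup, on which $\chi$ is trivial. ∎

Countability is the only restriction on the size of $\chi(Q)$.

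**5.3 Proposition.** — *Every countable subset of $\mathbb R_+^*$ is contained in $\chi(Q)$ for some locally compact brace with $Q$ abelian.*

*Proof.* Let $\gamma_1,\gamma_2,\dots$ be positive numbers. Choose positive numbers $t_1,t_2,\dots$ which are algebraically independent over $\mathbb Q(\gamma_1,\gamma_2,\dots)$. Let $A_1\subset\mathbb R$ be the set of values at $(t_j)$ of the rational functions in $\mathbb Q(T_1,T_2,\dots)$ which are regular and vanish at $(1,1,\dots)$. This is the maximal ideal of a countable local subring of $\mathbb R$, and $t_j\in1+A_1$.

The numbers $\gamma_j/t_j$ are also algebraically independent, and they define $A_2$ in the same way. Let $B_1$ and $B_2$ be the braces given by 3.5. The modular character of $B_1\times B_2$ takes the values $t_j\cdot(\gamma_j/t_j)=\gamma_j$. ∎

## 6. Regularity without boundedness of the antipode

**6.1 Theorem.** — *There exist a second countable locally compact group $G$ and a continuous 2-cocycle $\Omega$ for $W^*(G)$ such that the quantum group $(W^*(G),\Delta_\Omega)$ is regular and has non-trivial scaling group. One can take $G$ totally disconnected and metabelian. One can also take $G$ unimodular.*

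*Proof.* Take the brace of 3.6 (2) and $G=\widehat B\rtimes Q$. This group is totally disconnected and metabelian, and $\chi\neq1$. The conclusion follows from 4.2, 4.3 and 4.5.

For the last assertion, let $G':=\mathbb R\rtimes G$, where $g\in G$ acts by multiplication by $\Delta_G(g)$. This group is unimodular, and 4.6 applies. ∎

The corresponding statement in representation theory is the following.

**6.2 Theorem.** — *There is a non-unimodular second countable locally compact group $G$ with a continuous 2-cocycle $\omega:G\times G\to\mathbb T$ such that every unitary $\omega$-representation of $G$ is a multiple of a single irreducible one, and $C^*(G,\omega)\simeq\mathcal K$. The range of $\Delta_G$ can be made to contain any given countable subset of $\mathbb R_+^*$.*

*Proof.* Let $B$ be any locally compact brace and $G=\widehat B\rtimes Q$. Define unitaries on $L^2(Q,\mu)$ by
$$(\theta(\xi,q)a)(x):=\langle\xi,x\rangle\,a(q^-\circ x).$$
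By (3.1), we have $\langle\xi,q^-\circ x\rangle=\overline{\langle q\xi,q\rangle}\,\langle q\xi,x\rangle$. Hence $\theta$ is an $\omega$-representation for the continuous cocycle
$$\omega\big((\xi,q),(\xi',q')\big):=\overline{\langle q\xi',q\rangle}.$$
The cocycle $\omega$ is trivial on $\widehat B$ and on $Q$. An $\omega$-representation of $G$ therefore amounts to a representation of $C^*(\widehat B)=C_0(B)$ and a representation of $Q$, subject to one commutation relation. By the identity above, this relation is covariance for the action of $Q$ on $C_0(B)=C_0(Q)$ by left translations.

By Mackey's form of the Stone–von Neumann theorem [Ma], every such pair is a multiple of $\theta$, and $\theta$ is irreducible. Thus $\theta$ is faithful on $C^*(G,\omega)$. Its image is the closed span of the products of multiplication operators from $C_0(Q)$ with left convolution operators, which is $\mathcal K$.

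Finally, $\Delta_G=\chi$ by (4.1), and we conclude by 3.6 and 5.3. ∎

**6.3 Corollary.** — *There is a locally compact group $G$ which is monoidally equivalent to a regular locally compact quantum group $\mathbb G$ with unbounded antipode. The categories of continuous actions of $G$ and of $\mathbb G$ on C\*-algebras are equivalent, and so are their equivariant Kasparov categories.*

*Proof.* Let $\mathbb G$ be the dual of the twist of 6.1. Regularity and triviality of the scaling group are both invariant under duality. By [DC], $\mathbb G$ is monoidally equivalent to $G$. The main theorems of [BC] state that two monoidally equivalent regular locally compact quantum groups have equivalent categories of continuous actions and equivalent Kasparov categories. ∎
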